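\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Seg}[1]{(\mathrm{S}_{#1})}
\DeclareMathOperator{\cf}{cf}

\title{Hyper-real fields which are not ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
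We prove in ZFC that a residue field of a ring of continuous functions need not be isomorphic to an ultrapower of the real field. Our example has cardinality $2^{\aleph_1}$ and is not even homeomorphic to an ultrapower. Whether all residue fields of the ring of continuous functions on separable Hilbert space are ultrapowers is shown to be independent of ZFC. We also prove that a Cauchy complete hyper-real field of cardinality $2^{\aleph_0}$ exists if and only if the Continuum Hypothesis fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a completely regular space and $C(X)$ its ring of continuous real-valued functions. Following Hewitt \cite{hewitt}, a non-archimedean residue field $C(X)/M$ is called \emph{hyper-real}. For discrete $X$, the residue fields are the ultrapowers of $\R$ used in nonstandard analysis. A basic problem is whether general spaces give anything new: \emph{is every hyper-real field isomorphic to an ultrapower of $\R$?} By the isomorphism theorem of Erd\H{o}s, Gillman and Henriksen \cite{egh}, the Continuum Hypothesis (CH) gives a positive answer for fields of cardinality $2^{\aleph_0}$. Both classes of fields are studied in \cite{acch} and in the monograph of Dales and Woodin \cite{dw}. The latter separates them under the Generalised Continuum Hypothesis, by means of a Cauchy complete field and a theorem on gaps in ultrapowers.\footnote{Our account of \cite{acch} and \cite{dw} is from memory, and we therefore give no theorem numbers. No proof below depends on either work.} To our knowledge, it has remained open whether they can be separated in ZFC. We show that they can. The obstruction is again Cauchy completeness. The new ingredient is a construction of maximal ideals which fills all cuts of a prescribed size without changing the cofinality of the residue field, and which needs no assumption on cardinal arithmetic.

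Section~\ref{sec:prelim} fixes terminology and isolates an intersection property of ordered fields. In Section~\ref{sec:transfer}, we show that this property fails in every field with an integer part obeying the transfer principle (see Corollary~\ref{cor:order}), and we turn the obstruction into a topological one (see Corollary~\ref{cor:top}). Section~\ref{sec:indep} contains the construction of maximal ideals (see Theorem~\ref{thm:construction}). It adapts Kunen's method of independent families \cite{kunen} to continuous functions. In Section~\ref{sec:main}, Brouwer's fixed point theorem supplies the independent families, and we obtain our main result, Theorem~\ref{thm:main}. There we also show that every hyper-real field is cofinal in one which is not an ultrapower (see Proposition~\ref{prop:cofinal}), and that the problem for $X=\ell^2$ is independent of ZFC (see Corollary~\ref{cor:hilbert}). Section~\ref{sec:limits} examines the limits of the obstruction. Every hyper-real field has a dense subfield obeying transfer (see Proposition~\ref{prop:dense}), and completeness alone does not rule out transfer (see Theorem~\ref{thm:small}). Some remaining problems are listed in Section~\ref{sec:questions}.

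\section{Preliminaries on ordered fields and continuous functions}\label{sec:prelim}

We work in ZFC, and write $\N=\{0,1,\ldots\}$ and $\cc=2^{\aleph_0}$. Ordered fields carry the order topology.

Let $K$ be an ordered field. Its \textbf{cofinality} $\cf(K)$ is the least cardinality of an unbounded subset. This is also the least cardinality of a neighbourhood base at any point. A \textbf{scale} in $K$ is a strictly decreasing sequence $(\varepsilon_\alpha)_{\alpha<\cf(K)}$ which is coinitial in $K^{>0}$. For an uncountable cardinal $\theta$, we call $K$ \textbf{$\theta$-saturated} if for all $A,B\subseteq K$ of cardinality less than $\theta$ with $A<B$, there is $x\in K$ with $A<x<B$. Here $A$ and $B$ may be empty. An $\aleph_1$-saturated ordered field is also called an \textbf{$\eta_1$-field}.

A filter base on $K$ is \textbf{Cauchy} if it has members of arbitrarily small diameter, and $K$ is \textbf{complete} if every Cauchy filter base converges. Every ordered field $K$ is dense in a complete ordered field $\widehat K$ (cf.\ \cite{scott}).

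A \textbf{segment} is an interval $[a,b]$ with $a\leq b$ in $K$. A family of segments is \textbf{linked} if any two of them meet, that is, if no left endpoint exceeds any right endpoint.

\begin{definition}
Let $\theta$ be an infinite cardinal. An ordered field has \textbf{property $\Seg\theta$} if every linked family of at most $\theta$ segments has a common point.
\end{definition}

\begin{lemma}\label{lem:S}
Let $K$ be an ordered field of uncountable cofinality $\theta$ with property $\Seg\theta$. Then $K$ is $\theta$-saturated and complete, and $|K|\geq 2^\theta$.
\end{lemma}

\begin{proof}
Let $A<B$ have cardinality less than $\theta$. Both sets are bounded, so we may assume that neither is empty. Since $\cf(K)=\theta$, there is $\varepsilon>0$ with $2\varepsilon\leq b-a$ for all $a\in A$ and $b\in B$. The segments $[a+\varepsilon,b-\varepsilon]$ are linked, and a common point lies strictly between $A$ and $B$.

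Let $\mathcal B$ be a Cauchy filter base and $(\varepsilon_\alpha)_{\alpha<\theta}$ a scale. For each $\alpha$, choose a segment of length at most $\varepsilon_\alpha$ containing a member of $\mathcal B$. These segments are linked, and $\mathcal B$ converges to their common point.

Finally, assign to the nodes of the tree $2^{<\theta}$ segments of positive length which decrease along branches and are disjoint at incomparable nodes. Saturation allows us to pass limit levels. By $\Seg\theta$, each of the $2^\theta$ branches has non-empty intersection.
\end{proof}

All spaces $X$ are completely regular. A \textbf{zero set} is a set $f^{-1}(0)$ with $f\in C(X)$. For $f,g\in C(X)$, the sets $\{f=g\}$ and $\{f\leq g\}$ are zero sets, as is $f^{-1}(A)$ for closed $A\subseteq\R$. A \textbf{z-ultrafilter} is a maximal family of zero sets with the finite intersection property. If it contains a union of two zero sets, then it contains one of them. We use the following classical results.

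\begin{fact}[{\cite[Chapters 2, 5 and 13]{gj}}]\label{fact:gj}
The maximal ideals of $C(X)$ are the sets $\{f\mid f^{-1}(0)\in\ZZ\}$, where $\ZZ$ is a z-ultrafilter. The corresponding residue field $C(X)/\ZZ$ is real closed, and $[f]\leq[g]$ holds in it if and only if $\{f\leq g\}\in\ZZ$. It is either $\R$ or an $\eta_1$-field.
\end{fact}

A field is \textbf{hyper-real} if it is isomorphic to a residue field of the second kind. In particular, its cofinality is uncountable. Isomorphisms of real closed fields preserve the order and are thus homeomorphisms.

\begin{fact}[\cite{egh}]\label{fact:egh}
Any two real closed $\eta_1$-fields of cardinality $\aleph_1$ are isomorphic.
\end{fact}

\begin{fact}[{\cite[2.7.12]{engelking}}]\label{fact:countable}
For any set $\Lambda$, every continuous function $\R^\Lambda\to\R$ depends on only countably many coordinates.
\end{fact}

\section{Transfer fields}\label{sec:transfer}

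An abstract isomorphism with an ultrapower may send the nonstandard integers to a subring unrelated to $C(X)$. We therefore have to exclude all possible choices of integers at once.

\begin{definition}
An ordered field $R$ is a \textbf{transfer field} if there is a subset $Z\subseteq R$ with
\[(R,+,\cdot,<,Z)\equiv(\R,+,\cdot,<,\Z).\]
\end{definition}

By \L o\'s's theorem, every ultrapower of $\R$ is a transfer field. So is the real line of any nonstandard universe.

\subsection{An order theoretic obstruction}
The completeness of nonstandard real lines is investigated in \cite{kamo,ks,ozawa,shelah}. That saturation conflicts with completeness is known from this line of work and from \cite{dw}, and we claim no novelty for the idea of the next theorem. We give a proof since we assume saturation of the order only.

\begin{theorem}\label{thm:incomplete}
Let $R$ be a transfer field of uncountable cofinality $\theta$. If $R$ is $\theta$-saturated, then $R$ is not complete.
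\end{theorem}

\begin{proof}
We first work in $\R$. Each $x\in(0,1]$ has a unique non-terminating expansion $x=\sum_{j\geq1}2^{-m_j}$ with integers $0=m_0<m_1<m_2<\cdots$. For $k\in\N$, let $J(x,k)$ be the set of all $y\in(0,1]$ with the same $m_1,\ldots,m_k$ as $x$. Explicitly,
\[J(x,k)=(c,c+2^{-m_k}],\qquad\text{where } c=\sum_{j=1}^k2^{-m_j}.\]
The first $m$ binary digits of $x$ are those of the integer $\lceil 2^mx\rceil-1$, padded with leading zeros. As recursive functions are definable in arithmetic, the relation $y\in J(x,k)$ is definable without parameters in $(\R,+,\cdot,<,\Z)$. It has the following first-order properties.
\begin{enumerate}
\item[(a)] $J(x,k)$ is a half-open subinterval of $(0,1]$ of positive length.
\item[(b)] If $y\in J(x,k)$ and $l\geq k$, then $J(y,l)\subseteq J(x,k)$.
\item[(c)] For every $\varepsilon>0$ there is $y$ such that $J(y,k+1)$ has length less than $\varepsilon$ and its closure is contained in $J(x,k)$.
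\end{enumerate}
For (c), keep $m_1,\ldots,m_k$ and take $m_{k+1}$ large.

Let $Z\subseteq R$ witness that $R$ is a transfer field. The same formula defines intervals $J(x,k)$ of $R$, for $x\in(0,1]$ and $k\in Z^{\geq0}$, and these satisfy (a)--(c). Fix $n\in Z$ with $n>\N$ and a scale $(\varepsilon_\alpha)_{\alpha<\theta}$.

We recursively choose a strictly increasing sequence $(k_\beta)_{\beta<\theta}$ in $Z^{\geq0}$ such that $k_\beta<n/m$ for all positive $m\in\N$. At stage $\beta$, we have $k_\alpha+1<n/m$ for all $\alpha<\beta$ and all such $m$, since both summands are less than $n/(2m)$. Saturation gives $r\in R$ with
\[\{0\}\cup\{k_\alpha+1\mid\alpha<\beta\}<r<\{n/m\mid 0<m\in\N\}.\]
Let $k_\beta$ be the largest element of $Z$ not exceeding $r$.

Next we recursively choose intervals $J_\beta=J(y_\beta,k_\beta+1)$ of length less than $\varepsilon_\beta$ such that $\overline{J_\beta}\subseteq J_\alpha$ for $\alpha<\beta$. At stage $\beta$, saturation and (a) give a point $x\in(0,1]$ lying in all earlier $J_\alpha$. By (b), $J(x,k_\beta)\subseteq J_\alpha$ for all $\alpha<\beta$. Now (c) provides $y_\beta$.

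Suppose that $R$ is complete. Then there is a point
\[x\in\bigcap_{\beta<\theta}\overline{J_\beta}=\bigcap_{\beta<\theta}J_\beta.\]
Since $n\geq k_\beta+1$, property (b) gives $J(x,n)\subseteq J_\beta$ for every $\beta$. The length of $J(x,n)$ is thus less than every $\varepsilon_\beta$, contradicting (a).
\end{proof}

\begin{corollary}\label{cor:order}
An ordered field of uncountable cofinality $\theta$ with property $\Seg\theta$ is not isomorphic, even as an ordered set, to a transfer field.
\end{corollary}

\begin{proof}
The cofinality and property $\Seg\theta$ depend only on the ordered set. Apply Lemma~\ref{lem:S} and Theorem~\ref{thm:incomplete} to the transfer field in question.
\end{proof}

\subsection{A topological obstruction}
The following proof carries the classical category argument for completely metrisable groups (cf.\ \cite{klee}) over to cofinality $\aleph_1$.

\begin{proposition}\label{prop:klee}
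Let $K$ be a complete ordered field of cofinality $\aleph_1$, and let $R$ be an $\eta_1$-field homeomorphic to $K$. Then $R$ is complete and has cofinality $\aleph_1$.
\end{proposition}

\begin{proof}
The cofinality is a topological invariant, so $\cf(R)=\aleph_1$.

We first show that any dense open sets $D_\alpha\subseteq\widehat R$, $\alpha<\omega_1$, have a common point. Fix a scale $(\delta_\alpha)_{\alpha<\omega_1}$ in $R$. Recursively choose decreasing segments $I_\alpha\subseteq D_\alpha$ of $\widehat R$, with endpoints in $R$ and of positive length at most $\delta_\alpha$. This is possible because, by the $\eta_1$-property, the countably many earlier segments contain a common segment of positive length. By completeness of $\widehat R$, the $I_\alpha$ have a common point.

Let $h\colon R\to K$ be a homeomorphism and $(\varepsilon_\alpha)_{\alpha<\omega_1}$ a scale in $K$. Let $G_\alpha$ be the union of all open $O\subseteq\widehat R$ such that any two points of $h(O\cap R)$ differ by at most $\varepsilon_\alpha$. Then $G_\alpha$ is open and contains $R$, so it is dense. We claim that
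\[R=\bigcap_{\alpha<\omega_1}G_\alpha.\]
Indeed, let $z$ lie in the intersection. As $O$ ranges over the open neighbourhoods of $z$, the sets $h(O\cap R)$ form a Cauchy filter base, which converges to some $w\in K$. The sets $O\cap R$ then converge both to $h^{-1}(w)$ and to $z$. Hence $z\in R$.

Now let $z\in\widehat R$ be arbitrary. The dense open sets $G_\alpha\cap(z-G_\alpha)$ have a common point $x$. Both $x$ and $z-x$ lie in $R$, and so does their sum. Thus $R=\widehat R$.
\end{proof}

\begin{corollary}\label{cor:top}
A complete ordered field of cofinality $\aleph_1$ is not homeomorphic to any ultrapower of $\R$.
\end{corollary}

\begin{proof}
It is not first countable, so it is not homeomorphic to $\R$. Every non-archimedean ultrapower is a transfer field and, by Fact~\ref{fact:gj}, an $\eta_1$-field. Apply Proposition~\ref{prop:klee} and Theorem~\ref{thm:incomplete}.
\end{proof}

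\section{Independent families of continuous functions}\label{sec:indep}

Kunen \cite{kunen} constructs good ultrafilters by maintaining a large independent family and giving up finitely many of its members at each step. We follow this scheme with a stronger notion of independence, in which the prescribed values may depend on the point. It is modelled on the coincidence property of Holszty\'nski's universal maps \cite{hol}. Throughout this section, $X$ is a fixed space and $C_1(X)$ denotes the set of continuous functions $X\to[0,1]$.

\begin{definition}
Let $\FF$ be a family of zero sets. A family $(t_i)_{i\in I}$ in $C_1(X)$ is \textbf{independent over $\FF$} if
\[Z\cap\bigcap_{i\in E}\{t_i=f_i\}\neq\emptyset\]
whenever $Z$ is a finite intersection of members of $\FF\cup\{X\}$, the set $E\subseteq I$ is finite, and $f_i\in C_1(X)$ for $i\in E$.
\end{definition}

The case $E=\emptyset$ says that $\FF$ has the finite intersection property.

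\begin{lemma}\label{lem:decide}
Let $(t_i)_{i\in I}$ be independent over $\FF$, and let $W$ be a zero set. Then there are a finite $E\subseteq I$ and a zero set $W'$, either equal to $W$ or disjoint from $W$, such that $(t_i)_{i\in I\setminus E}$ is independent over $\FF\cup\{W'\}$.
\end{lemma}

\begin{proof}
If $(t_i)_{i\in I}$ is independent over $\FF\cup\{W\}$, take $W'=W$ and $E=\emptyset$. Otherwise there are a finite intersection $Z$ of members of $\FF\cup\{X\}$, a finite $E\subseteq I$ and $f_i\in C_1(X)$ such that
\[W'=Z\cap\bigcap_{i\in E}\{t_i=f_i\}\]
is disjoint from $W$. Any instance of independence of $(t_i)_{i\in I\setminus E}$ over $\FF\cup\{W'\}$ follows from an instance of the hypothesis, obtained by intersecting with $Z$ and adding the equations $t_i=f_i$ for $i\in E$.
\end{proof}

\begin{lemma}\label{lem:fill}
Let $(t_i)_{i\in I}$ be independent over $\FF$, and let $j\in I$. Let $f_\alpha,g_\alpha\in C_1(X)$, $\alpha<\theta$, satisfy $\{f_\alpha\leq g_\beta\}\in\FF$ for all $\alpha,\beta<\theta$. Then $(t_i)_{i\in I\setminus\{j\}}$ is independent over
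\[\FF\cup\bigl\{\{f_\alpha\leq t_j\leq g_\alpha\}\bigm|\alpha<\theta\bigr\}.\]
\end{lemma}

\begin{proof}
For every finite non-empty $S\subseteq\theta$,
\[\bigcap_{\alpha\in S}\{f_\alpha\leq t_j\leq g_\alpha\}\ \supseteq\ \Bigl\{t_j=\max_{\alpha\in S}f_\alpha\Bigr\}\cap\bigcap_{\alpha,\beta\in S}\{f_\alpha\leq g_\beta\}.\]
The right-hand side involves finitely many members of $\FF$ and a single equation for $t_j$. Hence each instance of the conclusion again follows from an instance of the hypothesis.
\end{proof}

\begin{theorem}\label{thm:construction}
Let $\theta$ and $\lambda$ be infinite cardinals with $\lambda^\theta=\lambda$ and $|C(X)|\leq\lambda$. Let $\FF$ be a family of zero sets over which there is an independent family $(t_i)_{i<\lambda}$. Then there is a z-ultrafilter $\ZZ\supseteq\FF$ such that $C(X)/\ZZ$ has property $\Seg\theta$.
\end{theorem}

\begin{proof}
By K\"onig's theorem, $\cf(\lambda)>\theta$. List all zero sets as $(W_\xi)_{\xi<\lambda}$. List all sequences $(f_\alpha,g_\alpha)_{\alpha<\theta}$ of pairs from $C_1(X)$ as $(s_\xi)_{\xi<\lambda}$, each occurring $\lambda$ times.

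We construct increasing families $\FF_\xi$ of zero sets and decreasing sets $I_\xi\subseteq\lambda$, for $\xi<\lambda$, such that $(t_i)_{i\in I_\xi}$ is independent over $\FF_\xi$. Start with $\FF_0=\FF$ and $I_0=\lambda$. At limit stages, take the union of the families and the intersection of the index sets. Independence is preserved, as each of its instances involves only finitely many zero sets. To pass from $\xi$ to $\xi+1$, first apply Lemma~\ref{lem:decide} to $W_\xi$. Then apply Lemma~\ref{lem:fill} to $s_\xi$ and any remaining index $j$, provided that its hypothesis holds. Each step discards finitely many indices, so an index is always available.

The union $\ZZ=\bigcup_{\xi<\lambda}\FF_\xi$ has the finite intersection property. Every zero set belongs to $\ZZ$ or is disjoint from a member of $\ZZ$. Thus $\ZZ$ is a z-ultrafilter.

Let $[a_\alpha,b_\alpha]$, $\alpha<\theta$, be linked segments of $C(X)/\ZZ$. Replacing $a_\alpha$ by $\max(a_\alpha,a_0)$ and $b_\alpha$ by $\min(b_\alpha,b_0)$ keeps them linked. After an increasing affine transformation, we may then assume that they lie in $[0,1]$. Choose representatives $f_\alpha,g_\alpha\in C_1(X)$ of $a_\alpha,b_\alpha$. All sets $\{f_\alpha\leq g_\beta\}$ belong to $\ZZ$. Since $\cf(\lambda)>\theta$, they belong to a single $\FF_\eta$. The sequence $(f_\alpha,g_\alpha)_{\alpha<\theta}$ equals $s_\xi$ for some $\xi\geq\eta$, and Lemma~\ref{lem:fill} was applied at that stage with some index $j$. The class $[t_j]$ lies in all the given segments.
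\end{proof}

\section{Applications to hyper-real fields}\label{sec:main}

To use Corollary~\ref{cor:order}, we need the field in Theorem~\ref{thm:construction} to have cofinality exactly $\theta$. This is ensured by placing the independent family on a compact factor.

\subsection{Examples in ZFC}
Let $\UU$ be a z-ultrafilter on a space $Y$, and let $Q$ be a non-empty compact space. We write $\UU_Q=\{Z\times Q\mid Z\in\UU\}$.

\begin{lemma}\label{lem:cofinal}
For every z-ultrafilter $\ZZ\supseteq\UU_Q$ on $Y\times Q$, the field $C(Y)/\UU$ embeds cofinally into $C(Y\times Q)/\ZZ$. In particular, the two fields have the same cofinality.
\end{lemma}

\begin{proof}
Composition with the projection to $Y$ induces an embedding of ordered fields. Any $f\in C(Y\times Q)$ is bounded above by the function $y\mapsto\max_{q\in Q}f(y,q)$, which is continuous as $Q$ is compact.
\end{proof}

\begin{proposition}\label{prop:cofinal}
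Let $F=C(Y)/\UU$ be a hyper-real field of cofinality $\theta$. Let $\kappa\geq\theta$ be a cardinal such that $Y$ has a dense subset of cardinality at most $\kappa$. Then $F$ is cofinal in a hyper-real field $K$ with property $\Seg\theta$ and $|K|\leq2^\kappa$. In particular, every hyper-real field is cofinal in a hyper-real field which is not a transfer field.
\end{proposition}

\begin{proof}
Put $\lambda=2^\kappa$, $Q=[0,1]^\lambda$ and $X=Y\times Q$. Then $\lambda^\theta=\lambda$. By the Stone--Weierstrass theorem, $|C(Q)|\leq\lambda^{\aleph_0}=\lambda$. A continuous function on $X$ is determined by its restrictions to the sets $\{y\}\times Q$ with $y$ in a dense subset of $Y$. Hence $|C(X)|\leq\lambda^\kappa=\lambda$.

We claim that the coordinate functions $t_i(y,q)=q_i$, $i<\lambda$, are independent over $\UU_Q$. Let $Z\in\UU$, let $E\subseteq\lambda$ be finite, and let $f_i\in C_1(X)$ for $i\in E$. Fix $y\in Z$, and regard $[0,1]^E$ as a subset of $Q$ by setting the other coordinates to $0$. By Brouwer's theorem, the map
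\[[0,1]^E\to[0,1]^E,\qquad q\mapsto\bigl(f_i(y,q)\bigr)_{i\in E},\]
has a fixed point $q$. The point $(y,q)\in Z\times Q$ satisfies $t_i=f_i$ for all $i\in E$, as required.

Theorem~\ref{thm:construction} and Lemma~\ref{lem:cofinal} now give $K$. The last assertion follows from Corollary~\ref{cor:order}.
\end{proof}

\begin{lemma}\label{lem:base}
For every regular uncountable cardinal $\theta$, there is a z-ultrafilter $\UU$ on $\R^\theta$ such that $C(\R^\theta)/\UU$ has cofinality $\theta$.
\end{lemma}

\begin{proof}
Let $y_\alpha$, $\alpha<\theta$, be the coordinate functions. Consider all zero sets $\{f\leq y_\alpha\}$, where $\alpha<\theta$ and $f\in C(\R^\theta)$ depends only on coordinates below $\alpha$. Finitely many such inequalities can be satisfied by choosing the relevant coordinates in increasing order of their indices. So these sets belong to a z-ultrafilter $\UU$. In the residue field, $[y_\alpha]+1\leq[y_\beta]$ for $\alpha<\beta$. By Fact~\ref{fact:countable}, the sequence $([y_\alpha])_{\alpha<\theta}$ is cofinal.
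\end{proof}

\begin{theorem}\label{thm:main}
For every regular uncountable cardinal $\theta$, there is a complete $\theta$-saturated hyper-real field of cofinality $\theta$ and cardinality $2^\theta$ which is not order isomorphic to any transfer field.

In particular, there is a hyper-real field of cardinality $2^{\aleph_1}$ which is not isomorphic to any ultrapower of $\R$. It is not even homeomorphic to one.
\end{theorem}

\begin{proof}
The finitely supported rational points form a dense subset of $\R^\theta$ of cardinality $\theta$. Apply Proposition~\ref{prop:cofinal} with $\kappa=\theta$ to the field of Lemma~\ref{lem:base}. We obtain a hyper-real field $K$ of cofinality $\theta$ with property $\Seg\theta$ and $|K|\leq2^\theta$. Lemma~\ref{lem:S} and Corollary~\ref{cor:order} give the first assertion. For the others, take $\theta=\aleph_1$ and apply Corollary~\ref{cor:top}.
\end{proof}

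\begin{remark}
By Fact~\ref{fact:egh}, ZFC does not prove the existence of an example of cardinality $\cc$. Theorem~\ref{thm:main} provides one whenever $2^{\aleph_1}=\cc$, for instance under Martin's Axiom together with the negation of CH.
\end{remark}

\subsection{Separable metric spaces}
Let $\dd$ be the least cardinality of a family in $\N^\N$ which is cofinal with respect to eventual domination.

\begin{theorem}\label{thm:metric}
Suppose that $2^{\dd}=\cc$. Then $C(\N\times[0,1]^\N)$ has a residue field which is not order isomorphic to any transfer field.
\end{theorem}

\begin{proof}
Index the coordinates of the Hilbert cube $Q$ by the finite binary sequences, and put $X=\N\times Q$. Let $\UU$ be a non-principal ultrafilter on $\N$ and $\theta=\cf(\R^\N/\UU)$. Then $\aleph_1\leq\theta\leq\dd$, whence $\cc^\theta=\cc$. Since $X$ is separable, $|C(X)|=\cc$.

For $r\in2^\N$, define $t_r\in C_1(X)$ by $t_r(n,q)=q_{r\restriction n}$. Let $A\in\UU$, and let $E\subseteq2^\N$ be finite. There is $n\in A$ such that the sequences $r{\restriction}n$, $r\in E$, are distinct. On $\{n\}\times Q$, the functions $t_r$, $r\in E$, are then distinct coordinate functions. Brouwer's theorem shows, as in Proposition~\ref{prop:cofinal}, that any system $t_r=f_r$, $r\in E$, with $f_r\in C_1(X)$ has a solution in $\{n\}\times Q$. Hence $(t_r)_{r\in2^\N}$ is independent over $\UU_Q$.

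Theorem~\ref{thm:construction}, with $\lambda=\cc$, yields a z-ultrafilter $\ZZ\supseteq\UU_Q$ whose residue field has property $\Seg\theta$. By Lemma~\ref{lem:cofinal} its cofinality is $\theta$, so Corollary~\ref{cor:order} applies.
\end{proof}

\begin{corollary}\label{cor:hilbert}
If ZFC is consistent, then it does not decide whether every residue field of $C(\ell^2)$ is isomorphic to an ultrapower of $\R$.
\end{corollary}

\begin{proof}
Assume CH. Each residue field is $\R$, which is a principal ultrapower, or a real closed $\eta_1$-field of cardinality $\aleph_1$. In the latter case, Fact~\ref{fact:egh} shows that it is isomorphic to any non-principal ultrapower of $\R$ over $\N$.

On the other hand, adding $\aleph_2$ random reals to a model of GCH gives $\dd=\aleph_1$ and $2^{\aleph_1}=\cc=\aleph_2$ (cf.\ \cite[Section~11.4]{blass}). The space $X=\N\times[0,1]^\N$ embeds as a closed subset of $\ell^2$ via $(n,q)\mapsto(n,q_0,q_1/2,q_2/4,\ldots)$. By Tietze's theorem, restriction maps $C(\ell^2)$ onto $C(X)$. Thus the field of Theorem~\ref{thm:metric} is a residue field of $C(\ell^2)$.
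\end{proof}

\section{Limits of the obstruction}\label{sec:limits}

\subsection{Dense transfer subfields}
The next observation explains why the examples above are detected by Cauchy cuts. An invariant which is unchanged by dense extensions, such as the value group of the natural valuation, cannot show that a hyper-real field fails to be a transfer field. Related nonstandard structures on residue fields are considered in \cite{dw}.

\begin{proposition}\label{prop:dense}
Every hyper-real field has a dense subfield which is a transfer field.
\end{proposition}

\begin{proof}
Let $K=C(X)/\ZZ$, and let $P$ be the set of all $n\in C(X)$ with $n^{-1}(\Z)\in\ZZ$. For $n\in P$, the set $U_n=\{A\subseteq\Z\mid n^{-1}(A)\in\ZZ\}$ is an ultrafilter. Every function $\Z\to\R$ extends continuously to $\R$. Hence
\[D_n=\{[u\circ n]\mid u\in C(\R)\}\]
is a subfield of $K$, which we identify with $\R^\Z/U_n$ by restricting $u$ to $\Z$.

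For $n',n\in P$, write $n'\preceq n$ if $[n']=[w\circ n]$ for some $w\in C(\R)$ with $w(\Z)\subseteq\Z$. In this case $D_{n'}\subseteq D_n$, and the inclusion is given by $u\mapsto u\circ w$. By \L o\'s's theorem, it is elementary for the ultrapowers of $(\R,+,\cdot,<,\Z)$. The preorder $\preceq$ is directed: if $p\in C(\R^2)$ restricts to a bijection $\Z^2\to\Z$, then $n_1,n_2\preceq p(n_1,n_2)$. So $D=\bigcup_{n\in P}D_n$ is a transfer field.

Choose $u_0,u_1\in C(\R)$ such that $u_0=k$ on $[k,k+\frac12]$ and $u_1=k$ on $[k-\frac12,k]$ for all $k\in\Z$. Given $f\in C(X)$, one of the zero sets $f^{-1}(\Z+[0,\frac12])$ and $f^{-1}(\Z+[-\frac12,0])$ lies in $\ZZ$. For the corresponding $i$, we have $u_i\circ f\in P$ and $|[f]-[u_i\circ f]|\leq\frac12$. Thus every element of $K$ is within $\frac12$ of $D$. Given $a<b$ in $K$, choose $d\in D$ with $d(b-a)>2$, and then $e\in D$ with $da<e<db$. The element $e/d$ of $D$ lies between $a$ and $b$.
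\end{proof}

\subsection{Complete hyper-real transfer fields}
Keisler and Schmerl \cite{ks} construct complete $\aleph_1$-saturated nonstandard real lines in ZFC. We give a version which is hyper-real and has the least possible cardinality. It shows that saturation cannot be dropped from Theorem~\ref{thm:incomplete}, even for hyper-real fields. Obtaining completeness from a long chain of conservative extensions is an idea from \cite{schmerl,ks}, and similar chains of Boolean ultrapowers appear in \cite{js}. The method for recognising the resulting field as hyper-real comes from \cite{hij}.

Fix a non-principal ultrafilter $U$ on $\N$, to which the words ``almost all'' refer. An \textbf{approximation} to a countable set $J$ is a sequence $(v(m))_{m\in\N}$ of finite subsets of $J$ such that each element of $J$ lies in $v(m)$ for almost all $m$. Approximations $v$ to $J$ and $v'$ to $J'$ are \textbf{compatible} if $v(m)\cap J'=v'(m)\cap J$ for almost all $m$.

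\begin{lemma}\label{lem:coherent}
There are pairwise compatible approximations $u_J$ to the countable sets $J\subseteq\omega_2$.
\end{lemma}

\begin{proof}
First let $J$ be countable, and let $v_k$, $k\in\N$, be pairwise compatible approximations to sets $J_k\subseteq J$. We claim that some approximation to $J$ is compatible with all of them. After adding the constant approximations to singletons, we may assume that $J=\bigcup_kJ_k$. Let $r(m)$ be the largest $r\leq m$ such that $v_k(m)\cap J_l=v_l(m)\cap J_k$ for all $k,l\leq r$, and put $v(m)=\bigcup_{k\leq r(m)}v_k(m)$. For each $l$ we have $r(m)\geq l$ for almost all $m$, and then $v(m)\cap J_l=v_l(m)$. This proves the claim.

By recursion on $\gamma\leq\omega_2$, we define $u_J$ for the countable sets $J\subseteq\gamma$, keeping all earlier choices. The case $\gamma=0$ is trivial, and no new sets arise at limits of uncountable cofinality. In the remaining cases, choose $\gamma_k<\gamma$, $k\in\N$, such that every ordinal below $\gamma$ is at most some $\gamma_k$. The sets already treated are the countable subsets of the $\gamma_k$. Write $\gamma$ as an increasing union of countable sets $L_\xi$, $\xi<\omega_1$.

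An approximation $v$ to $L_\xi$ which is compatible with all $u_{L_\xi\cap\gamma_k}$ is compatible with every earlier $u_J$. Indeed, if $J\subseteq\gamma_k$, then for almost all $m$,
\[v(m)\cap J=u_{L_\xi\cap\gamma_k}(m)\cap J=u_J(m)\cap L_\xi.\]
The claim therefore allows us to choose, recursively in $\xi$, an approximation $v_\xi$ to $L_\xi$ compatible with all $v_\eta$, $\eta<\xi$, and all $u_{L_\xi\cap\gamma_k}$. For each new $J$, pick $\xi$ with $J\subseteq L_\xi$ and put $u_J(m)=v_\xi(m)\cap J$. Restriction preserves compatibility, so this completes the step.
\end{proof}

\begin{theorem}\label{thm:small}
There is a complete hyper-real transfer field of cofinality $\aleph_2$ and cardinality $\max(\cc,\aleph_2)$.
\end{theorem}

\begin{proof}
Let $S=\N\times\N^{\omega_2}$, with points $(m,x)$. A function on $S$, or a subset of $S$, is \emph{supported on} $J$ if it depends only on $m$ and $x{\restriction}J$. For $\gamma\leq\omega_2$, let $A_\gamma$ be the ring of all functions $S\to\R$ supported on a countable subset of $\gamma$. Put $A=A_{\omega_2}$.

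For a finite set $u=\{\alpha_1<\cdots<\alpha_r\}\subseteq\omega_2$, let $\forall^ux$ abbreviate ``for almost all $x_{\alpha_1}$, \ldots, for almost all $x_{\alpha_r}$'', where the coordinates outside $u$ are $0$. With $u_J$ as in Lemma~\ref{lem:coherent}, call a set $B\subseteq S$ supported on a countable set $J$ \emph{large} if
\[\text{for almost all }m,\qquad\forall^{u_J(m)}x\quad(m,x)\in B.\]
By compatibility, enlarging $J$ only inserts vacuous quantifiers for almost all $m$. Hence largeness does not depend on $J$, and the large sets form an ultrafilter in the algebra of countably supported sets. Let $K$ be the quotient of $A$ by equality on a large set. The usual proof of \L o\'s's theorem applies, since witnesses to an existential formula can be chosen as a function of its parameters. Thus $K$ is a transfer field. The image $K_\gamma$ of $A_\gamma$ is a subfield, and $K_\delta=\bigcup_{\gamma<\delta}K_\gamma$ whenever $\delta$ has uncountable cofinality.

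Let $c_\gamma\in K_{\gamma+1}$ be the class of the coordinate $x_\gamma$. If $f$ is supported on a countable set $J\subseteq\gamma$, then $\gamma$ is the largest element of $u_{J\cup\{\gamma\}}(m)$ for almost all $m$. The quantifier over $x_\gamma$ is then innermost, so $[f]<c_\gamma$. Hence $K_\gamma<c_\gamma$, and $\cf(K)=\aleph_2$. The class of a function $f\in A$ is determined by a countable support $J$ and by the countably many values $f(m,x)$ with $x$ vanishing outside $u_J(m)$. Therefore $|K|\leq\aleph_2^{\aleph_0}=\max(\cc,\aleph_2)$. Equality holds as $\R\subseteq K$ and $\cf(K)=\aleph_2$.

To $g\in C(\R^A)$, associate the function $s\mapsto g\bigl((f(s))_{f\in A}\bigr)$ on $S$. By Fact~\ref{fact:countable}, this function belongs to $A$. We obtain a ring homomorphism $C(\R^A)\to A$, which is onto because it sends the coordinate indexed by $f$ to $f$. So $K$ is hyper-real.

Next we show that for all $a\in K$ with $0\leq a\leq1$ and all $\gamma<\omega_2$,
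\begin{equation}\label{eq:st}
\text{there is $b\in K_\gamma$ with $|a-b|\leq\varepsilon$ for all positive $\varepsilon\in K_\gamma$.}
\end{equation}
Write $a=[f]$, where $0\leq f\leq1$ and $f$ is supported on a countable set $J$. Given $m$, let $u_J(m)\setminus\gamma=\{\beta_1<\cdots<\beta_r\}$ and put
\[g(m,x)=\lim_{y_{\beta_1}\to U}\cdots\lim_{y_{\beta_r}\to U}f(m,y),\]
where $y$ agrees with $x$ below $\gamma$ and vanishes at the remaining coordinates outside $\{\beta_1,\ldots,\beta_r\}$. Then $g$ is supported on $J\cap\gamma$, and we take $b=[g]$. A positive $\varepsilon\in K_\gamma$ has an everywhere positive representative $e$ supported on a countable set $J'\subseteq\gamma$. For almost all $m$, we have $u_{J\cup J'}(m)\setminus\gamma=u_J(m)\setminus\gamma$. Once such an $m$ and the coordinates below $\gamma$ are fixed, $g$ and $e$ are constant, and $|f-g|\leq e$ holds under the remaining quantifiers by the definition of $g$. This proves \eqref{eq:st}.

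Finally, let $z\in\widehat K$. Translating by an element of $K$, we may assume that $0<z<1$. For each $\delta<\omega_2$ of cofinality $\omega_1$, choose $a\in K$ with $0\leq a\leq1$ and $|z-a|<1/c_\delta$. Then \eqref{eq:st} gives $b_\delta\in K_\delta$ with $|z-b_\delta|<\varepsilon$ for all positive $\varepsilon\in K_\delta$. We have $b_\delta\in K_{\gamma(\delta)}$ for some $\gamma(\delta)<\delta$. By Fodor's lemma, $\gamma(\delta)$ has a constant value $\gamma$ on a stationary set $T$. For $\delta,\delta'\in T$, the element $|b_\delta-b_{\delta'}|$ of $K_\gamma$ is less than every positive element of $K_\gamma$, and hence is $0$. Let $b$ be the common value of the $b_\delta$, $\delta\in T$. Since $T$ is unbounded, $|z-b|$ is less than every positive element of $K$. Thus $z=b\in K$.
\end{proof}

\begin{corollary}
There is a complete hyper-real field of cardinality $\cc$ if and only if CH fails.
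\end{corollary}

\begin{proof}
If CH fails, apply Theorem~\ref{thm:small}. If CH holds, a hyper-real field of cardinality $\cc$ is an $\eta_1$-field of cofinality $\aleph_1$. By Fact~\ref{fact:egh}, it is isomorphic to an ultrapower, so it is not complete by Theorem~\ref{thm:incomplete}.
\end{proof}

\section{Open Questions}\label{sec:questions}

For hyper-real fields of cardinality $\cc$, Fact~\ref{fact:egh} and Theorem~\ref{thm:main} leave only the case $\aleph_1<\cc<2^{\aleph_1}$. By Lemma~\ref{lem:S}, the criterion of Corollary~\ref{cor:order} cannot apply there.

\begin{question}
Does the negation of CH imply that some hyper-real field of cardinality $\cc$ is not isomorphic to an ultrapower of $\R$?
\end{question}

The proof of Theorem~\ref{thm:metric} uses cubes of arbitrarily large dimension.

\begin{question}
Is it provable in ZFC that every residue field of $C(\R)$ is isomorphic to an ultrapower of $\R$?
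\end{question}

Lastly, the fields of Theorem~\ref{thm:main} differ from ultrapowers through the failure of transfer. We do not know whether ZFC provides a difference of another kind.

\begin{question}
Is there, in ZFC, a hyper-real transfer field which is not isomorphic to an ultrapower of $\R$?
\end{question}

\end{document}
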